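\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\W}{{\mathcal W}}
\newcommand{\hW}{\widehat{\mathcal W}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Proof}[1]{\medskip\noindent{\bf #1:}}
\newcommand{\EndProof}{\nolinebreak\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf The monodromy group of the Hilbert scheme of points\\
on a $K3$ surface via an elliptic fibration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf Abstract:}
Let $X$ be a hyperk\"ahler manifold deformation equivalent to the Hilbert
scheme $S^{[n]}$ of a $K3$ surface $S$. Markman proved that the monodromy
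group of $X$ acts on $H^2(X,\ZZ)$ through the group generated by the signed
reflections in classes of square $\pm2$. We give a short proof of both
inclusions, for all $n$. For the upper bound we take $S$ elliptic, with
fiber class $e$. The annihilator of $e^{n-2}$ in $H^4(S^{[n]},\ZZ)$ has rank
one, and an explicit element of it detects the action of a monodromy operator
on the discriminant group. For the lower bound we show that the monodromy of
$S$ and Beauville's birational involution already generate the whole group.
Moduli spaces of sheaves, generators of the cohomology ring, and the
Looijenga--Lunts--Verbitsky algebra are not used.
}

{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{The main result}

A compact K\"ahler manifold $X$ is {\em irreducible holomorphic symplectic}
if it is simply connected and its holomorphic two-forms are the multiples of
a single symplectic form. Beauville showed that the Hilbert scheme $S^{[n]}$
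of $n$ points on a $K3$ surface $S$ is an example \cite{beauville}.
Throughout, $X$ is such a manifold in the deformation class of $S^{[n]}$,
and $n\geq2$. The classical case $n=1$ is recalled in Theorem \ref{thm-K3}.

\begin{defi}
{\rm
Parallel transport around a loop, in the base of a smooth proper family of
irreducible holomorphic symplectic manifolds with fiber $X$, defines a graded
ring automorphism of $H^*(X,\ZZ)$. These automorphisms are the
{\em monodromy operators}. We write $Mon(X)$ for the group they generate and
$Mon^2$ for its image in $GL[H^2(X,\ZZ)]$.
}
\end{defi}

The Beauville--Bogomolov form makes $\Lambda:=H^2(X,\ZZ)$ an even lattice of
signature $(3,20)$. The group $Mon^2$ lies in the group $O^+(\Lambda)$ of
isometries which preserve the orientation of positive definite three-spaces
in $\Lambda\otimes\RR$ (\cite{markman-survey}, section 4). For $u\in\Lambda$
with $(u,u)=\pm2$ set
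\[
\rho_u(w) \ := \ \frac{-2}{(u,u)}\,w+(w,u)u.
\]
Let $\W\subset O^+(\Lambda)$ be the group generated by all the $\rho_u$. Let
$\hW\subset O^+(\Lambda)$ be the group of elements acting on the discriminant
group $\Lambda^*/\Lambda$ by $1$ or $-1$. The formula for $\rho_u$ shows that
$\W\subset\hW$. Our aim is a short proof of the following theorem of Markman
(\cite{markman-constraints}, Theorem 1.2 and Lemma 4.2).

\begin{thm}
\label{thm-main}
\ \ $Mon^2 \ = \ \W \ = \ \hW$.
\end{thm}

The original proof is spread over several papers. The inclusion
$\W\subset Mon^2$ is obtained in \cite{markman-monodromy} from the action of
derived equivalences on the cohomology of moduli spaces of sheaves. The
opposite inclusion is obtained in \cite{markman-constraints} by identifying
$H^4(X,\ZZ)/{\rm Sym}^2\Lambda$ with the Mukai lattice. That identification
needs the integral generators of the cohomology ring found in
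\cite{markman-generators}, and its monodromy invariance rests on
\cite{markman-monodromy} and on Verbitsky's Lie algebra action. Mongardi gave
another method for bounding monodromy groups from above and applied it to
generalized Kummer varieties \cite{mongardi}. It depends on the deformation
invariance of wall divisors and on their classification by means of stability
conditions.

The proof below uses none of these results, nor the Global Torelli Theorem in
dimension greater than two. The upper bound comes from the monodromy of $K3$
surfaces, the Hodge number $h^{3,1}(S^{[n]})=22$, and two intersection
calculations. The lower bound comes from one birational involution. The
further results of \cite{markman-constraints}, on the kernel of
$Mon(X)\rightarrow Mon^2$, are not treated here.

\subsection{A rank one lattice attached to an isotropic class}

Let $X=S^{[n]}$ and $L:=H^2(S,\ZZ)$. There is an orthogonal decomposition
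\[
\Lambda \ = \ L\oplus\ZZ\delta, \qquad (\delta,\delta)=2-2n,
\]
where $2\delta$ is the class of the divisor $D$ of non-reduced subschemes
\cite{beauville}. As $L$ is unimodular, $\Lambda^*/\Lambda$ is cyclic of
order $2n-2$, generated by $\delta/(2n-2)$. An isometry which sends $\delta$
to $\lambda+k\delta$, with $\lambda\in L$, acts on $\Lambda^*/\Lambda$ as
multiplication by $k$. We regard $\Gamma:=O^+(L)$ as the stabilizer of
$\delta$ in $O^+(\Lambda)$. From now on integral cohomology is taken modulo
torsion.

\begin{thm}
\label{thm-annihilator}
Let $S$ be a projective elliptic $K3$ surface with a section, $e\in L$ the
class of a fiber, and $X=S^{[n]}$, $n\geq3$.
\begin{enumerate}
\item
\label{item-surface}
There is a surface $T\subset X$ such that
$\int_Te\cdot(\lambda+k\delta)=-k$, for all $\lambda\in L$ and $k\in\ZZ$.
\item
\label{item-class}
The group $N:=\{y\in H^4(X,\ZZ) \ : \ e^{n-2}y=0\}$ contains a class $z$ with
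\[
z \ \equiv \ e\cdot\big((n-1)e-\delta\big)
\quad\mbox{modulo}\quad (2n-2)H^4(X,\ZZ).
\]
\item
\label{item-rank}
$N$ has rank one.
\end{enumerate}
\end{thm}

The theorem is proven in section \ref{sec-annihilator}. A ring automorphism
fixing $e$ acts on $N$ by a sign, and the congruence will transfer this sign
to the discriminant group. The second ingredient concerns lattices only and
is proven in section \ref{sec-generators}.

\begin{prop}
\label{prop-generators}
Let $h\in L$ be primitive with $(h,h)=2n$, so that $h-\delta$ has square $2$.
Then $\hW$ is generated by $\Gamma$ and $\rho_{h-\delta}$.
\end{prop}

\Proof{Reduction of Theorem \ref{thm-main} to Theorem \ref{thm-annihilator}
and Proposition \ref{prop-generators}}
Parallel transport respects each of the three groups. An inclusion between
two of them may thus be checked on any one manifold in the deformation class.

{\bf Step I:} {\em $\hW=\W\subset Mon^2$.}
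Let $X=S^{[n]}$, where $(S,h)$ is a general primitively polarized $K3$
surface of degree $2n$. The group $\Gamma$ is contained in both $\W$ and
$Mon^2$, by Theorem \ref{thm-K3}. The element $\rho_{h-\delta}$ of $\W$ is
induced by Beauville's involution, and so belongs to $Mon^2$, by Theorem
\ref{thm-birational}. Proposition \ref{prop-generators} yields
$\hW\subset\W\cap Mon^2$, and we have already noted that $\W\subset\hW$.

{\bf Step II:} {\em $Mon^2\subset\hW$.}
If $n=2$, then $\Lambda^*/\Lambda$ has order $2$ and $\hW=O^+(\Lambda)$.
Assume $n\geq3$, take $X$ and $e$ as in Theorem \ref{thm-annihilator}, and
let $g\in Mon(X)$.

We first arrange that $g(e)=e$. The lattice $L$ contains two orthogonal
hyperbolic planes, hence a primitive totally isotropic sublattice of rank
$2$. The linear form $x\mapsto(g(x),\delta)$ vanishes on some primitive
element $x$ of this sublattice. Then $x$ and $g(x)$ are both primitive
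isotropic elements of $L$. So is $e$, and all such elements form a single
$\Gamma$-orbit (Theorem \ref{thm-eichler}). Choose
$\gamma_1,\gamma_2\in Mon(X)$, lifting elements of $\Gamma$, with
$\gamma_1(e)=x$ and $\gamma_2(g(x))=e$. Replace $g$ by $\gamma_2g\gamma_1$.
This does not change its action on $\Lambda^*/\Lambda$.

Now $g$ is a graded ring automorphism fixing $e$. It preserves $N$, which has
rank one, so $g(z)=\pm z$. Write $g(\delta)=\lambda+k\delta$. Modulo $2n-2$
we have
\[
\int_Tz \ \equiv \ 1
\qquad\mbox{and}\qquad
\int_Tg(z) \ \equiv \ \int_Te\cdot\big((n-1)e-\lambda-k\delta\big) \ = \ k.
\]
Hence $k\equiv\pm1$ modulo $2n-2$, and $g$ acts on $\Lambda$ as an element of
$\hW$.
\EndProof

Several of the ideas have precedents. The shape of $z$ was suggested by
Markman's equivariant rational splitting of $H^4$, which is built from a
universal sheaf and serves in \cite{markman-constraints}, section 5.4, to
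study the kernel of $Mon(X)\rightarrow Mon^2$. The point here is that the
equation $e^{n-2}z=0$ singles out the line spanned by $z$, so that no
equivariance has to be proven. Multiplication by an isotropic class is
compared with multiplication by the symplectic form in the work of Shen and
Yin \cite{shen-yin}; see also \cite{huybrechts-mauri}. We need only an
inequality, which follows from semicontinuity. The divisibility by $2$ in
Lemma \ref{lem-relations} is an instance of the integrality results of
\cite{qin-wang}. Beauville's involution is among the reflections studied by
Markman in \cite{markman-II}, and Eichler transvections were used by Onorati
to generate the monodromy group of O'Grady's ten-dimensional example
\cite{onorati}.

Section \ref{sec-background} states the known results which we use. Sections
\ref{sec-annihilator} and \ref{sec-generators} do not depend on each other.

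\subsection{Notation}

$Y^{(m)}$ is the $m$-th symmetric product of a variety $Y$. We identify
$(\PP^1)^{(m)}$ with the projective space $\PP^m$ of binary forms of degree
$m$. The cohomology class of a subvariety $A$ is $[A]$. The hyperbolic plane
$U$ has a basis $x_1,x_2$ with $(x_i,x_i)=0$ and $(x_1,x_2)=1$. Recall that
$L\cong U^{\oplus3}\oplus(-E_8)^{\oplus2}$. If $v$ is a primitive element of
a lattice $M$ and $(v,M)=d\ZZ$, $d>0$, then $v^*$ is the class of $v/d$ in
$M^*/M$.

\section{Hilbert schemes of points on a $K3$ surface}
\label{sec-background}

\subsection{Strata and cohomology}

Let $S$ be projective and $X=S^{[n]}$. A class $\lambda\in L$ determines the
class on $S^{(n)}$ whose pullback to $S^n$ is $\sum_ipr_i^*\lambda$. Pulling
it back by the Hilbert--Chow morphism $X\rightarrow S^{(n)}$ gives the
embedding $L\subset\Lambda$ \cite{beauville}. The fiber of the Hilbert--Chow
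morphism over a cycle with $r$ points in its support has dimension $n-r$
\cite{briancon}. The subschemes with $r=n-1$ form a smooth dense open subset
$D^0$ of the prime divisor $D$. The fibers contained in $D^0$ are smooth
rational curves, on which $\delta$ has degree $-1$.

G\"ottsche and Soergel \cite{goettsche-soergel} proved that there is an
isomorphism of Hodge structures
\[
H^i(X,\QQ) \ \cong \ \bigoplus_{a_1+2a_2+\cdots+na_n=n}
H^{i-2d}\big(S^{(a_1)}\times\cdots\times S^{(a_n)},\QQ\big)(-d),
\]
where $d:=n-\sum_ja_j$. Only $d=0$ and $d=1$ contribute to $H^{3,1}(X)$. The
contributions are $H^{3,1}(S^{(n)})\cong H^{2,0}(S)\otimes H^{1,1}(S)$ and
$H^{2,0}(S^{(n-2)}\times S)$. Thus, for $n\geq3$,
\begin{equation}
\label{eq-hodge}
h^{3,1}(X) \ = \ 20+2 \ = \ h^{1,1}(X)+1.
\end{equation}

\subsection{Known results on monodromy and isometries}

\begin{thm}
\label{thm-K3}
{\rm (\cite{borcea}; \cite{huybrechts-K3}, Chapters 7 and 14)}
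The monodromy group of a $K3$ surface acts on $L$ as $O^+(L)$. This group is
generated by the reflections in classes of square $-2$.
\end{thm}

Passing from a family of $K3$ surfaces to its relative Douady space of $n$
points, we see that every element of $\Gamma$ lifts to $Mon(S^{[n]})$.

Let $(S,h)$ be a general primitively polarized $K3$ surface of degree $2n$,
embedded in $\PP^{n+1}$. The linear span of $n$ general points of $S$ meets
$S$ in $n$ further points. Exchanging the two sets defines {\em Beauville's
involution}, a birational self-map of $S^{[n]}$ \cite{beauville-remarks}.

\begin{thm}
\label{thm-birational}
\begin{enumerate}
\item
{\rm (\cite{ogrady}, Proposition 4.1)}
Beauville's involution acts on $H^2(S^{[n]},\ZZ)$ as $\rho_{h-\delta}$.
\item
{\rm (\cite{huybrechts-cone}, Corollary 2.7; see \cite{markman-survey},
Theorem 3.1)}
A birational self-map of any irreducible holomorphic symplectic manifold acts
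on the second cohomology as a monodromy operator.
\end{enumerate}
\end{thm}

Let $M$ be an even lattice, $x\in M$ isotropic, and $a\in x^\perp$. The
{\em Eichler transvection}
\[
t(x,a)(w) \ := \ w+(w,x)a-(w,a)x-\tfrac12(a,a)(w,x)x
\]
is an orientation preserving isometry of $M$, and $t(x,a)t(x,b)=t(x,a+b)$
(\cite{ghs}, section 3.1).

\begin{thm}
\label{thm-eichler}
{\rm (Eichler's criterion; \cite{ghs}, Proposition 3.3(i))}
Let $M=U\oplus M_1$ be an even lattice, where $M_1$ contains a hyperbolic
plane. Let $v,w\in M$ be primitive, with $(v,v)=(w,w)$ and $v^*=w^*$. Then
some product of transvections $t(x_i,a)$, with $i\in\{1,2\}$ and $a\in M_1$,
takes $v$ to $w$. In particular, $\Gamma$ acts transitively on the primitive
elements of $L$ of any given square.
\end{thm}

\section{The annihilator of a power of the fiber class}
\label{sec-annihilator}

In this section $f:S\rightarrow\PP^1$ is an elliptic fibration on a
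projective $K3$ surface, with fiber class $e$ and a section $C\subset S$, and
$X=S^{[n]}$, $n\geq3$. We bound the rank of $N$ in section \ref{sec-rank} and
find the relations which produce $z$ in section \ref{sec-relations}.

\subsection{Comparison with the symplectic form}
\label{sec-rank}

Given $x\in L\otimes\CC$, let $\kappa(x)$ be the dimension of the kernel of
multiplication by $x^{n-2}$ on $H^4(X,\CC)$.

\begin{lem}
\label{lem-rank}
$\kappa(e)\leq1$.
\end{lem}

\Proof{Proof}
Let $\sigma\in L\otimes\CC$ be the class of the symplectic form of $X$. We
claim that $\kappa(\sigma)=1$. The kernel of $\sigma^{n-2}$ is the sum of its
kernels on the spaces $H^{p,4-p}(X)$. For $p\leq n$, wedge product with the
$(n-p)$-th power of the symplectic form is an isomorphism of vector bundles
$\Omega_X^p\rightarrow\Omega_X^{2n-p}$. We get isomorphisms
\[
\sigma^{n-p} \ : \ H^{p,q}(X) \ \longrightarrow \ H^{2n-p,q}(X).
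\]
So $\sigma^{n-2}$ is injective on $H^{p,4-p}(X)$ for $p\leq2$. It is
injective on $H^{4,0}(X)=\CC\sigma^2$, since $\sigma^n\neq0$. Finally, the
composition
\[
H^{1,1}(X) \ \xrightarrow{\ \sigma\ } \ H^{3,1}(X)
\ \xrightarrow{\ \sigma^{n-2}\ } \ H^{2n-1,1}(X)
\]
is an isomorphism. The second arrow is thus surjective, and its kernel has
dimension $h^{3,1}(X)-h^{1,1}(X)=1$, by (\ref{eq-hodge}). This proves the
claim.

The condition $\kappa(x)\leq1$ defines a Zariski open subset of the smooth
quadric $(x,x)=0$ in $\PP(L\otimes\CC)$. This subset contains $[\sigma]$, so
it is not empty. The rational points of the quadric are Zariski dense, as one
sees by projecting from the rational point $[e]$. Hence $\kappa(x)\leq1$ for
some primitive isotropic $x\in L$. Now $x$ and $e$ lie in the same
$\Gamma$-orbit, by Theorem \ref{thm-eichler}. The function $\kappa$ is
$\Gamma$-invariant, because elements of $\Gamma$ lift to graded ring
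automorphisms.
\EndProof

\subsection{Two relations}
\label{sec-relations}

Let $E=f^{-1}(c)$ be a general fiber. Let $A\subset X$ be the closure of the
set of subschemes in $D^0$ whose double point is supported on $E$. Let
$B\subset X$ be the closure of the set of reduced subschemes with two points
on $E$. Both are irreducible of codimension $2$.

\begin{lem}
\label{lem-relations}
The following equalities hold in $H^*(X,\ZZ)$.
\begin{align}
\delta\cdot e^{n-1} \ &= \ (n-1)\,[A]\cdot e^{n-2}, \label{eq-first}\\
e^2 \ &= \ [A]+2[B]. \label{eq-second}
\end{align}
\end{lem}

\Proof{Proof}
Let $\pi:X\rightarrow S^{(n)}\rightarrow(\PP^1)^{(n)}=\PP^n$ be the morphism
induced by $f$. It pulls back the hyperplane class to $e$.

Equation (\ref{eq-first}):
Define $(\alpha,\beta):D^0\rightarrow\PP^1\times\PP^{n-2}$ by sending a
subscheme with cycle $2p_0+p_1+\cdots+p_{n-2}$ to
$\big(f(p_0),\,f(p_1)+\cdots+f(p_{n-2})\big)$. Choose a smooth projective
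compactification $\widetilde D$ of $D^0$, to which $\alpha$, $\beta$, and the
inclusion $j:D^0\rightarrow X$ extend as morphisms. Let $s_1$ and $s_2$ be
the pullbacks to $\widetilde D$ of the hyperplane classes via $\alpha$ and
$\beta$. Then $s_1^2=0$ and $s_2^{n-1}=0$. As $c$ is general,
$\alpha^{-1}(c)$ is smooth and its intersection with $D^0$ is dense in it.
Therefore
\[
j_*(1)=[D]=2\delta \qquad\mbox{and}\qquad j_*(s_1)=[A].
\]
The morphism $\pi\circ j$ is the composition of $(\alpha,\beta)$ with the map
$(F_1,F_2)\mapsto F_1^2F_2$ of binary forms. Hence $j^*e=2s_1+s_2$, and the
projection formula gives
\begin{align*}
2\delta\cdot e^{n-1} \ &= \ j_*\big((2s_1+s_2)^{n-1}\big)
\ = \ 2(n-1)\,j_*(s_1s_2^{n-2}),\\
[A]\cdot e^{n-2} \ &= \ j_*\big(s_1(2s_1+s_2)^{n-2}\big)
\ = \ j_*(s_1s_2^{n-2}).
\end{align*}
Equation (\ref{eq-first}) follows.

Equation (\ref{eq-second}):
Let $P\subset\PP^n$ be the linear subspace, of codimension $2$, of forms
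vanishing to order at least $2$ at $c$. A subscheme belongs to $\pi^{-1}(P)$
if and only if its part supported on $E$ has length at least $2$. Every
component of $\pi^{-1}(P)$ has dimension at least $2n-2$.

The subschemes which meet $E$ and have $r$ points in their support form a set
of dimension $(2r-1)+(n-r)$. This is less than $2n-2$ if $r\leq n-2$. The
subschemes in $D^0$ with two reduced points on $E$ form a set of dimension at
most $2n-3$. So the components of $\pi^{-1}(P)$ are $A$ and $B$. In
particular, $\pi^{-1}(P)$ is a complete intersection of two divisors of class
$e$, and its fundamental cycle has class $e^2$. It remains to find the
multiplicities of $A$ and $B$.

A general point of either is a disjoint union $Z'\sqcup Z''$, where $Z'$ has
length $2$ and is supported on $E$, and $Z''$ does not meet $E$. Near this
point $X$ is analytically isomorphic to $S^{[2]}\times S^{[n-2]}$. Let $w$ be
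a coordinate on $\PP^1$ centered at $c$, viewed also as a function on $S$
near $E$. Its differential does not vanish along $E$. Let $w_1,w_2$ be its
values at the two points of the cycle of a subscheme near $Z'$. The form
given by $\pi$ is the product of $(w-w_1)(w-w_2)$ and a factor which does not
vanish at $w=0$. Thus the ideal of $\pi^{-1}(P)$ is locally
\[
(w_1+w_2, \ w_1w_2).
\]
At a general point of $B$ the functions $w_1,w_2$ are part of a coordinate
system. The multiplicity of $B$ is therefore
$\dim\CC[w_1,w_2]/(w_1+w_2,w_1w_2)=2$. At a general point of $A$ the double
point $Z'$ is not tangent to $E$. In local coordinates $(w,y)$ on $S$, the
subschemes near $Z'$ are then given by the ideals
\[
(w^2-b_1w+b_2, \ \ y-b_3w-b_4),
\]
and $b_1,\dots,b_4$ are coordinates on $S^{[2]}$. Here $w_1+w_2=b_1$ and
$w_1w_2=b_2$, so the multiplicity of $A$ is $1$.
\EndProof

\subsection{Proof of Theorem \ref{thm-annihilator}}

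Part \ref{item-surface})
Fix distinct points $p_0,\dots,p_{n-3}$ of $S\setminus C$. Let $R\cong\PP^1$
be the curve of length $2$ subschemes supported at $p_0$. Let
$T\cong R\times C$ be the surface of subschemes
\[
\xi\sqcup\{p\}\sqcup\{p_1,\dots,p_{n-3}\}, \qquad \xi\in R, \ \ p\in C.
\]
A class in $L$ restricts to $T$ as the pullback of its restriction to $C$.
Since $e$ has degree $1$ on $C$, it restricts to the class of $R\times\{p\}$.
This curve is a fiber of the Hilbert--Chow morphism contained in $D^0$, so
$\lambda+k\delta$ has degree $-k$ on it.

Part \ref{item-class})
Set
\[
z \ := \ (n-1)[A]-\delta\cdot e.
\]
Then $z$ belongs to $N$, by (\ref{eq-first}). By (\ref{eq-second}),
\[
z \ = \ e\cdot\big((n-1)e-\delta\big)-(2n-2)[B].
\]

Part \ref{item-rank})
The rank of $N$ is at most one, by Lemma \ref{lem-rank}. The class $z$ is not
zero, since $\int_Tz\equiv1$ modulo $2n-2$.
\EndProof

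\begin{rem}
{\rm
To show that $g$ acts by $\pm1$ on $\Lambda^*/\Lambda$, Step II of the proof
of Theorem \ref{thm-main} uses only that $g$ is a graded ring automorphism of
$H^*(X,\ZZ)$ which restricts to an isometry of $\Lambda$. The conclusion thus
holds for every such automorphism.
}
\end{rem}

\section{Generators for the monodromy group}
\label{sec-generators}

\Proof{Proof of Proposition \ref{prop-generators}}
Let $G\subset\hW$ be the group generated by $\Gamma$ and $\rho_{h-\delta}$.
We have $\gamma\rho_{h-\delta}\gamma^{-1}=\rho_{\gamma(h)-\delta}$ for
$\gamma\in\Gamma$. By Theorem \ref{thm-eichler}, $G$ therefore contains
$\rho_{h'-\delta}$ for every primitive $h'\in L$ of square $2n$, and $G$ does
not depend on $h$. Write $L=U\oplus L_1$. As $L_1$ contains a hyperbolic
plane, we may assume that $h\in L_1$. Set $u:=h-\delta$ and
$M_1:=L_1\oplus\ZZ\delta$, so that $\Lambda=U\oplus M_1$ and $M_1=L_1+\ZZ u$.

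Let $x$ be one of the basis vectors $x_1,x_2$ of $U$. Then $h+x$ is primitive
of square $2n$, so $\rho_{u+x}\in G$. From $\rho_u(u)=u$ and $\rho_u(x)=-x$
we get
\begin{align*}
\rho_u\rho_{u+x}(w) \ &= \ -\rho_u(w)+(w,u+x)(u-x)\\
&= \ w+(w,x)u-(w,u)x-(w,x)x \ = \ t(x,u)(w).
\end{align*}
Hence $t(x,u)\in G$. For $a\in L_1$ the transvection $t(x,a)$ fixes $\delta$,
and so belongs to $\Gamma$. By additivity, $G$ contains $t(x_1,a)$ and
$t(x_2,a)$ for all $a\in M_1$.

Let $g\in\hW$. The element $\rho_u$ of $G$ acts by $-1$ on
$\Lambda^*/\Lambda$. To prove that $g\in G$, we may thus assume that $g$ acts
trivially on $\Lambda^*/\Lambda$. Then $g(\delta)$ and $\delta$ are
primitive, have the same square, and satisfy $g(\delta)^*=\delta^*$. Theorem
\ref{thm-eichler} provides $\tau\in G$ with $\tau g(\delta)=\delta$. So
$\tau g$ belongs to $\Gamma$, and $g$ belongs to $G$.
\EndProof

This completes the proof of Theorem \ref{thm-main}.

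\end{document}
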